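\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\title{The ADE conjecture for quasi-alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hfkhat}{\widehat{\mathit{HFK}}}
\newcommand{\hfp}{\mathit{HF}^+}
\newcommand{\dcover}{\Sigma_2}

\begin{document}

\begin{abstract}
We prove that a quasi-alternating link is fibered and strongly quasipositive if and only if it is a connected sum of positive torus links $T(2,n)$. This settles the ADE link conjecture of Boileau, Boyer, and Gordon for quasi-alternating links. It follows that the knots $T(\pm2,2n+1)$ are the only quasi-alternating knots with L-space surgeries, and that every other fibered quasi-alternating knot is persistently foliar.
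\end{abstract}

\maketitle

\section{Introduction}

Very few fibered, strongly quasipositive links are known to have a cyclic branched cover which is a Heegaard Floer L-space. Boileau, Boyer, and Gordon \cite{bbg1,bbg2} conjectured that the only prime ones are the links of the simple singularities, of types $A$, $D$, and $E$, and verified this for several families of braid closures. The conjecture is also known for alternating knots \cite{bbg2,ni-alt}. Boyer, Gordon, and Hu proved it for non-hyperbolic links, and showed that the hyperbolic case would follow from the L-space conjecture \cite{bgh-toroidal,bgh-ade}.

The main source of links whose branched double covers are L-spaces is the class of \emph{quasi-alternating} links \cite{os-branched}. This is the smallest class which contains the unknot, and which contains a link $L$ whenever it contains both resolutions $L_0,L_\infty$ of some crossing of $L$ and $\det(L)=\det(L_0)+\det(L_\infty)$. It includes all non-split alternating links, but it has no known diagrammatic description, because the diagram may be changed arbitrarily after each resolution.

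In this paper we prove the conjecture for all quasi-alternating links. By a \emph{torus sum} we mean a connected sum, along any choice of components, of links $T(2,n)$ with $n\geq2$, each oriented as a positive braid closure. The unknot is the empty torus sum.

\begin{theorem}\label{thm:main}
A quasi-alternating link is fibered and strongly quasipositive if and only if it is a torus sum.
\end{theorem}

Ozsv\'ath and Szab\'o \cite{os-lens} classified the alternating knots with L-space surgeries, and Theorem~\ref{thm:main} lets us extend their classification. In particular, Moore's question of whether a hyperbolic L-space knot can have an L-space as its branched double cover (see \cite{bbg1}) has a negative answer among quasi-alternating knots.

\begin{theorem}\label{thm:lspace}
Let $K$ be a quasi-alternating knot with a nontrivial L-space surgery. Then $K=T(\pm2,2n+1)$ for some $n\geq0$.
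\end{theorem}

A knot is \emph{persistently foliar} if, for every non-meridional slope, its exterior has a co-oriented taut foliation meeting the boundary transversely in curves of that slope. Delman and Roberts \cite{dr} conjectured that this holds for every knot without nontrivial L-space or reducible surgeries. We prove their conjecture for fibered quasi-alternating knots, by treating the case $|\tau(K)|=g(K)$ left open by Baldwin, Ni, and Sivek \cite{bns}.

\begin{theorem}\label{thm:foliar}
Let $K$ be a fibered quasi-alternating knot other than $T(\pm2,2n+1)$, $n\geq0$. Then $K$ is persistently foliar. If $K$ is hyperbolic, then its monodromy has fractional Dehn twist coefficient zero.
\end{theorem}

We also obtain a detection result.

\begin{theorem}\label{thm:detect}
Let $K$ be a quasi-alternating knot with the same Alexander polynomial as $T(2,2n+1)$. Then $K=T(\pm2,2n+1)$.
\end{theorem}

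Our proof shares some ingredients with an argument of Baldwin and Sivek \cite[\S3]{bs-instanton} about knots whose reduced Khovanov homology has dimension $5=\det(K)$. They use the smallness of the homology twice: once to see that the knot is fibered, and once to see that its branched double cover is an L-space, which by \cite{bbg1} makes the Seifert form definite and leaves very little room for the Alexander polynomial. We play fiberedness and definiteness against each other for all three links of a skein triple at once. The outcome is that the combination of the two properties passes to the oriented resolution of any quasi-alternating crossing, so that we can induct on the determinant.

\begin{remark}
Induction through surgery characterizations of the unknot was used by Greene \cite{greene-thin} and by Lidman and Sivek \cite{ls} to classify quasi-alternating links of determinant at most $3$ and $7$, respectively; the latter covers Theorem~\ref{thm:detect} for $n\leq3$. Our use of Donaldson's theorem is modeled on \cite{greene-thin,greene-mutation}.
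\end{remark}

\begin{remark}
Theorem~\ref{thm:main} cannot be proved with Seifert forms alone, since Misev \cite{misev-families} constructed infinitely many fibered, strongly quasipositive knots with the Seifert form of $T(2,2n+1)$ for each $n\geq2$. We also do not know how to weaken ``quasi-alternating'' to ``homologically thin.'' Thus we prove neither the full ADE conjecture nor that knot Floer homology or Khovanov homology detects $T(2,2n+1)$ among all knots, which is known for $n\leq2$; see \cite{bhs,frw}.
\end{remark}

In Section~\ref{sec:resolving} we set up the induction and reduce Theorem~\ref{thm:main} to two propositions, one for each sign of the crossing. We prove the first in Section~\ref{sec:positive}, using correction terms, and the second in Section~\ref{sec:negative}, using the monodromy. Then in Section~\ref{sec:applications} we deduce Theorems~\ref{thm:lspace}, \ref{thm:foliar}, and \ref{thm:detect}.

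\section{Resolving a definite fibered link}\label{sec:resolving}

Links are oriented unless we say otherwise, and Floer homology has coefficients in $\F=\Z/2\Z$. We choose the sign of the Seifert form so that the positive Hopf band has Seifert matrix $V=(1)$, and we let $\sigma(L)$ be the signature of $S=V+V^T$. Thus $\sigma(T(2,n))=n-1$, which is opposite to the usual convention. The form $S$ on the fiber of $T(2,n)$ is the root lattice
\[ A_{n-1}=\{v\in\Z^n \mid v_1+\dots+v_n=0\}. \]

If $\det(L)\neq0$, then every Seifert surface for $L$ is connected, and we write $b(L)$ for the least first Betti number of such a surface. We have $|\sigma(L)|\leq b(L)$, and we say that $L$ is \emph{definite fibered} if it is fibered and $\sigma(L)=b(L)$. We renormalize the Conway polynomial by setting
\[ P_L(y)=i^{-\sigma(L)}\nabla_L(iy). \]
If $V$ is a $k\times k$ Seifert matrix, then $\nabla_L(s-s^{-1})=\det(sV-s^{-1}V^T)$, and taking $s=ix$ gives
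\begin{equation}\label{eq:P}
P_L(x+x^{-1})=(-1)^{(k-\sigma(L))/2}\det(xV+x^{-1}V^T).
\end{equation}
In particular $P_L\in\Z[y]$ and $P_L(2)=|\det S|=\det(L)$.

\begin{lemma}\label{lem:thin}
If $L$ is quasi-alternating, then $P_L$ has degree $b(L)$ and positive leading coefficient. It is monic if and only if $L$ is fibered.
\end{lemma}

\begin{proof}
Let $m$ be the number of components of $L$. The graded Euler characteristic of $\hfkhat(L)$ is $\pm z^{m-1}\nabla_L(z)$, where $z=t^{1/2}-t^{-1/2}$. Manolescu and Ozsv\'ath \cite{mo} proved that the difference between the Alexander and Maslov gradings is constant on $\hfkhat(L)$. Substituting $t^{1/2}=ix$, we therefore have
\[ \sum_a \dim\hfkhat(L,a)\,x^{2a}=(x+x^{-1})^{m-1}P_L(x+x^{-1}) \]
up to a power of $i$, and this power is $1$ because both sides are positive at $x=1$. By \cite{ni-links} the top Alexander grading is $\frac12(m-1+b(L))$, and by \cite{ni-fibered} the summand in that grading is $1$-dimensional if and only if $L$ is fibered.
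\end{proof}

Now let $L=L_1$ be a quasi-alternating link other than the unknot. We fix a crossing as in the definition, of sign $\epsilon=\pm1$, and name its resolutions so that $L_0$ is the oriented one. We let $L_2$ be the link obtained by replacing the crossing, viewed as a $2$-braid, with its square. We write $d_k=\det(L_k)$, so that $d_1=d_0+d_\infty$ and $d_0,d_\infty>0$.

Let $M$ be the branched double cover of the complement of a small ball around the crossing. Then $\dcover(L_k)$ is the Dehn filling of $M$ along a slope $\gamma_k$, and we can orient these slopes so that $\gamma_0,\gamma_\infty$ is a basis of $H_1(\partial M)$ and $\gamma_k=\gamma_0+k\gamma_\infty$ for $k=1,2$. The order of the first homology of a filling is the absolute value of a linear function of the slope. Since $d_1=d_0+d_\infty$, it must be given by
\begin{equation}\label{eq:order}
|H_1(M(p\gamma_0+q\gamma_\infty))|=|pd_0+qd_\infty|,
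\end{equation}
where $0$ stands for infinite order.

\begin{lemma}\label{lem:skein}
The link $L_2$ is quasi-alternating, and we have
\[ \sigma(L_2)=\sigma(L)+\epsilon,\qquad \sigma(L_0)=\sigma(L)-\epsilon,\qquad P_{L_0}+P_{L_2}=yP_L. \]
\end{lemma}

\begin{proof}
The first claim is due to Champanerkar and Kofman \cite{ck}: the resolutions of either new crossing are $L$ and $L_\infty$, and \eqref{eq:order} gives $d_2=d_1+d_\infty$.

Write $\sigma_k=\sigma(L_k)$. The skein relation $\nabla_{L_2}-\nabla_{L_0}=\epsilon z\nabla_L$ becomes
\[ i^{\sigma_2}P_{L_2}-i^{\sigma_0}P_{L_0}=i^{\sigma_1+\epsilon}\,yP_L. \]
We set $y=2$. Since $d_2+d_0=2d_1$, equality holds in the triangle inequality, and so
\[ i^{\sigma_2}=-i^{\sigma_0}=i^{\sigma_1+\epsilon}. \]
This proves the identity between the polynomials. It also determines $\sigma_0$ and $\sigma_2$, because each of $L_0$ and $L_2$ differs from $L$ by an oriented band move, and such a move changes the signature by at most $1$.
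\end{proof}

\begin{lemma}\label{lem:band}
Let $L^-$ and $L^+$ be definite fibered links which differ by an oriented band move, with $b(L^+)=b(L^-)+1$. Then the fiber $F^+$ of $L^+$ is the union of the fiber $F^-$ of $L^-$ and this band. If $V$ is a Seifert matrix for $F^-$, then $F^+$ has a Seifert matrix of the form
\[ \begin{pmatrix}V&w\\0&1\end{pmatrix}, \]
and with $y=x+x^{-1}$ we have
\begin{equation}\label{eq:schur}
P_{L^+}(y)=P_{L^-}(y)\left(y-w^T(xV+x^{-1}V^T)^{-1}w\right).
\end{equation}
\end{lemma}

\begin{proof}
If an oriented band move increases the maximal Euler characteristic of a link, then the band lies in a Seifert surface of maximal Euler characteristic for that link \cite{st}, \cite[Theorem~1.6]{hs}. For a fibered link any such surface is a fiber. Thus the band lies in $F^+$, and removing it leaves a Seifert surface of maximal Euler characteristic for $L^-$, which is $F^-$.

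We extend a basis of $H_1(F^-)$ to one of $H_1(F^+)$. Since $V$ is unimodular, we can add a class in $H_1(F^-)$ to the last basis vector so as to make the lower left block of the Seifert matrix zero. The last diagonal entry is then $\pm1$ by unimodularity, and it is positive by definiteness. Finally, the sign in \eqref{eq:P} is positive for both fibers, so \eqref{eq:schur} is the Schur complement formula.
\end{proof}

The next proposition is what makes the induction possible.

\begin{proposition}\label{prop:inherit}
If $L$ is definite fibered, then so is $L_0$, and $b(L_0)=b(L)-\epsilon$.
\end{proposition}

\begin{proof}
Write $b=b(L)=\sigma(L)$. By Lemmas~\ref{lem:thin} and \ref{lem:skein}, the polynomials $P_{L_0}$ and $P_{L_2}$ have positive integer leading coefficients, and their sum is monic of degree $b+1$. Thus both have degree at most $b+1$, and either one is monic if it attains this degree. Let $L'$ be $L_2$ if $\epsilon=1$ and $L_0$ if $\epsilon=-1$. Then
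\[ \deg P_{L'}=b(L')\geq\sigma(L')=b+1, \]
so $P_{L'}$ is monic of degree $b+1$, and Lemma~\ref{lem:thin} says that $L'$ is definite fibered. This finishes the proof when $\epsilon=-1$.

Suppose that $\epsilon=1$, and apply Lemma~\ref{lem:band} with $L^-=L$ and $L^+=L_2$. Comparing \eqref{eq:schur} with Lemma~\ref{lem:skein} gives
\begin{equation}\label{eq:P0}
P_{L_0}(y)=P_L(y)\cdot w^T(xV+x^{-1}V^T)^{-1}w.
\end{equation}
Letting $x\to\infty$, we see that $P_{L_0}$ has degree at most $b-1$, with $y^{b-1}$-coefficient $q=w^TV^{-1}w$. On the other hand $b(L_0)\geq\sigma(L_0)=b-1$. Hence $b(L_0)=\sigma(L_0)=b-1$, and $q$ is a positive integer.

It remains to show that $q=1$. Setting $x=1$ in \eqref{eq:P0} gives $w^TS^{-1}w=d_0/d_1$. The vector $u=V^{-1}w$ satisfies $w^Tu=q$ and $u^TSu=2q$. Since $S$ is positive definite, the Cauchy--Schwarz inequality tells us that
\[ q^2=(w^Tu)^2\leq(w^TS^{-1}w)(u^TSu)=\frac{d_0}{d_1}\cdot2q<2q. \]
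Therefore $q=1$, and $L_0$ is fibered by Lemma~\ref{lem:thin}.
\end{proof}

We can now prove the following form of the main theorem, deferring the two inductive steps to the next sections.

\begin{theorem}\label{thm:definite}
Every definite fibered quasi-alternating link is a torus sum.
\end{theorem}

\begin{proof}
We induct on the determinant. There is nothing to prove for the unknot, so let $L$ be any other such link and choose a crossing as above. By Proposition~\ref{prop:inherit} the quasi-alternating link $L_0$ is definite fibered, and $d_0<d_1$, so $L_0$ is a torus sum.

If $\epsilon=1$, then we will show in Proposition~\ref{prop:positive} that $L$ is a torus sum. If $\epsilon=-1$, then Lemma~\ref{lem:band} says that the fiber of $L$ is obtained by cutting the fiber of $L_0$ along an arc, and in this case Proposition~\ref{prop:negative} gives the same conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
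Torus sums bound plumbings of positive Hopf bands, so they are fibered and strongly quasipositive. Conversely, let $L$ be quasi-alternating, fibered, and strongly quasipositive. Then $\dcover(L)$ is an L-space \cite[Proposition~3.3]{os-branched}, and Boileau, Boyer, and Gordon \cite[Theorem~1.1 and Proposition~6.1]{bbg1} proved that a strongly quasipositive link with this property satisfies $|\sigma(L)|=b(L)$. By Theorem~\ref{thm:definite}, either $L$ or its mirror is a torus sum. The fiber of the mirror of a nontrivial torus sum contains an essential negative Hopf band, so it is not quasipositive, and hence $L$ itself is a torus sum.
\end{proof}

\section{Positive crossings}\label{sec:positive}

We keep the notation of Section~\ref{sec:resolving}, and prove the following.

\begin{proposition}\label{prop:positive}
Suppose that $L$ is definite fibered, that $\epsilon=1$, and that $L_0$ is a torus sum. Then $L$ is a torus sum.
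\end{proposition}

The difficulty is that we have no control over the Seifert surfaces of $L_\infty$, so the inductive hypothesis does not apply to it. We will instead compute the correction terms of $\dcover(L_\infty)$, and this will be enough to identify $M$.

\subsection{Correction terms}

We say that a $4$-manifold is a \emph{definite filling} of a rational homology sphere $Y$ if it is smooth, compact, and negative definite, with boundary $Y$ and with $H_1=0$. Its \emph{lattice} is $H_2$ with the negative of the intersection form. The branched double cover of a quasi-alternating link has a definite filling \cite[proof of Lemma~3.6]{os-branched}, \cite{greene-thin}. The same is true with the opposite orientation, since the class is closed under mirroring.

\begin{lemma}\label{lem:sharp}
Let $\Lambda$ be an orthogonal sum of lattices $A_{m-1}$. Suppose that $Y$ has a definite filling $W$ with lattice $\Z^k\oplus\Lambda$, and that $-Y$ has a definite filling $X$. Then the multiset of correction terms of $Y$ depends only on $\Lambda$.
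\end{lemma}

\begin{proof}
Since $H_1(W)=0$, the $\mathrm{Spin}^c$ structures $\mathfrak s$ on $Y$ correspond to the classes of characteristic covectors $c$ of $H_2(W)$ modulo $2H_2(W)$. Ozsv\'ath and Szab\'o \cite[Theorem~9.6]{os-absolute} proved that
\begin{equation}\label{eq:d-bound}
4d(Y,\mathfrak s)\geq b_2(W)-|c|^2
\end{equation}
for every $c$ in the class of $\mathfrak s$. We will show that equality is attained in each class. This suffices, since the summand $\Z^k$ changes neither the set of classes nor the maximum of the right side on a class.

By Donaldson's theorem \cite{donaldson}, the lattice of $W\cup_YX$ is $\Z^N$. The sublattice $H_2(W)$ is primitive, because the quotient embeds in the free group $H_2(X,Y)\cong H^2(X)$. The summand $\Z^k$ is spanned by coordinate vectors, and $\Lambda$ lies primitively in the span of the other coordinates.

Each root of $\Lambda$ has the form $\pm e_a\pm e_b$. If two linearly independent roots had the same support, then $\Lambda$ would contain some $2e_a$, hence $e_a$, and this is impossible because $\Lambda$ is even. Thus orthogonal roots have disjoint supports, while adjacent simple roots share exactly one coordinate. After permuting the coordinates and changing their signs, each summand $A_{m-1}$ is therefore embedded in the standard way in its own block $\Z^m$.

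Two vectors in $\{\pm1\}^m$ restrict to the same class of covectors on $A_{m-1}$ if and only if their numbers of negative entries agree modulo $m$, so all $m$ classes arise in this way. It follows that every $\mathfrak s$ is the restriction of a $\mathrm{Spin}^c$ structure on $W\cup_YX$ with first Chern class $c\in\{\pm1\}^N$. Writing $c_W$ and $c_X$ for the restrictions of $c$, we apply \eqref{eq:d-bound} to both fillings to get
\[ 0=4d(Y,\mathfrak s)+4d(-Y,\mathfrak s)\geq\big(b_2(W)-|c_W|^2\big)+\big(b_2(X)-|c_X|^2\big)=N-|c|^2=0. \]
So both inequalities are equalities, as required.
\end{proof}

We will combine this with Gainullin's surgery characterization of the unknot $U$.

\begin{theorem}[\cite{gainullin}]\label{thm:gainullin}
Let $J$ be a null-homologous knot in an L-space $Z$, and let $n\geq1$. If $\hfp(Z_n(J))$ and $\hfp(Z\#S^3_n(U))$ are isomorphic as absolutely graded modules, then $J$ is unknotted.
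\end{theorem}

\begin{remark}
The hypothesis holds if $Z_n(J)$ is an L-space with the same multiset of correction terms as $Z_n(U)=Z\#S^3_n(U)$. There is no need to match up the $\mathrm{Spin}^c$ structures: by the formula of Ni and Wu \cite{nw}, as extended in \cite{gainullin}, each correction term of $Z_n(J)$ is at most the corresponding one of $Z_n(U)$, so if the multisets agree then they agree term by term.
\end{remark}

\subsection{The branched double cover of the tangle}

From now on we assume the hypotheses of Proposition~\ref{prop:positive}. We write
\[ Y_0=\dcover(L_0),\qquad Y_1=\dcover(L),\qquad Z=\dcover(L_\infty), \]
all of which are L-spaces. If the summands of $L_0$ are $T(2,n_1),\dots,T(2,n_s)$, then $Y_0$ is the connected sum of the lens spaces $S^3_{n_j}(U)$, and the symmetrized Seifert form $S_0$ on the fiber $F_0$ of $L_0$ is the lattice
\[ \Lambda_0=A_{n_1-1}\oplus\dots\oplus A_{n_s-1}. \]

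\begin{lemma}\label{lem:lattice}
There is a decomposition $\Lambda_0=A_{n-1}\oplus\Lambda'$, where either $n=1$ or $A_{n-1}$ is one of the summands above, with the following properties:
\begin{itemize}
\item $Z$ has a definite filling with lattice $\Z^n\oplus\Lambda'$.
\item There is a null-homologous knot $J\subset Z$ with $Z_n(J)=Y_0$ and $Z_{n+1}(J)=Y_1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:inherit} and Lemma~\ref{lem:band}, the fiber $F$ of $L$ is the union of $F_0$ and the band at the crossing. Let $W_0$ and $W_1$ be the double covers of $B^4$ branched over pushed-in copies of $F_0$ and $F$. These are $2$-handlebodies whose lattices are the symmetrized Seifert forms \cite{kauffman-taylor}, namely
\[ S_0\qquad\text{and}\qquad\begin{pmatrix}S_0&w\\w^T&2\end{pmatrix} \]
for some $w\in\Lambda_0^*$. The band lifts to a $2$-handle, so $W_1$ is obtained from $W_0$ by attaching a handle along the core $C$ of the filling $Y_0=M(\gamma_0)$, with framing $\gamma_1$. The class of $C$ in $H_1(Y_0)\cong\Lambda_0^*/\Lambda_0$ is $\pm w$.

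Taking determinants, we find that $|w|^2=w^TS_0^{-1}w$ satisfies
\[ |w|^2=2-\frac{d_1}{d_0}<1. \]
Now $A_{m-1}^*$ consists of the orthogonal projections of vectors $v\in\Z^m$, and the projection of $v$ has square length $\frac1m\sum_{a<b}(v_a-v_b)^2$. If $v$ is not constant and has $k$ maximal entries, then this is at least $k(m-k)/m\geq\frac12$. It is less than $1$ only if $v$ differs from a constant vector by some $\pm e_a$, in which case it equals $(m-1)/m$. Thus either $w=0$, and then we set $n=1$, or $w$ is the projection of some $\pm e_a$ to a single summand $A_{n-1}^*$. In both cases $w$ has order $n$ in $\Lambda_0^*/\Lambda_0$, and if $D$ is the determinant of the complementary summand $\Lambda'$ then
\[ d_0=nD,\qquad d_1=(n+1)D,\qquad d_\infty=D. \]

Next we attach the handle to $W_0$ with framing $\gamma_\infty=\gamma_1-\gamma_0$ instead, to get a $2$-handlebody with boundary $Z$. This replaces the diagonal entry $2$ with $2\pm1$, and the determinant with $d_1\pm d_0$. The latter must equal $d_\infty$, so the new entry is $1$. The last basis vector now has square length $1$, is orthogonal to $\Lambda'$, and pairs with $A_{n-1}$ exactly as $\pm e_a\in\Z^n$ does. The lattice is therefore $\Z^n\oplus\Lambda'$, which proves the first claim.

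For the second, the curve $\gamma_\infty$ is isotopic to $C$ in $Y_0$, so it has order $n$ in $H_1(Y_0)=H_1(M)/\langle\gamma_0\rangle$. Hence $n\gamma_\infty=k\gamma_0$ in $H_1(M)$ for some integer $k$. But \eqref{eq:order} says that $\lambda=\gamma_0-n\gamma_\infty$ is the rational longitude of $M$, so in $H_1(M;\Q)$ we have $\gamma_0=n\gamma_\infty\neq0$. Thus $k=1$, and $\lambda$ vanishes in $H_1(M)$. It follows that the core $J$ of the filling $Z=M(\gamma_\infty)$ is null-homologous, with meridian $\gamma_\infty$ and Seifert longitude $\lambda$, and that
\[ Y_0=Z_{\pm n}(J),\qquad Y_1=Z_{\pm(n+1)}(J) \]
for a common choice of sign. The $2$-handle cobordism from $Z_n(J)$ to $Z_{n+1}(J)$ is negative definite, while the one from $Z_{-n}(J)$ to $Z_{-n-1}(J)$ is positive definite. Ours lies in $W_1$, so the sign is positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
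Take $n$ and $J$ as in Lemma~\ref{lem:lattice}. Since $S^3_n(U)$ has a definite filling with lattice $A_{n-1}$, the manifold $Z\#S^3_n(U)$ has one with lattice $\Z^n\oplus\Lambda_0$. We also know that $Y_0=Z_n(J)$ has one with lattice $\Lambda_0$. Both manifolds have definite fillings after reversing orientation, because $L_\infty$, $T(2,n)$, and $L_0$ are quasi-alternating. By Lemma~\ref{lem:sharp} they have the same correction terms, and so Theorem~\ref{thm:gainullin} says that $J$ is unknotted. We conclude that
\[ Y_0\cong Z\#S^3_n(U),\qquad Y_1\cong Z\#S^3_{n+1}(U). \]

By the uniqueness of prime decompositions, $Z$ and hence $Y_1$ are connected sums of lens spaces of the form $S^3_m(U)$. The branched double cover of a prime, non-split link is prime \cite{kim-tollefson} and is not $S^3$ \cite{waldhausen}, and a lens space is the branched double cover of a unique unoriented link \cite{hr}. Each prime summand of $L$ is therefore some $T(2,m)$, up to orientation and mirroring.

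If the strands of such a summand are oppositely oriented, then its Conway polynomial is $\pm\frac m2z$. This forces $m=2$, since $\nabla_L$ has leading coefficient $\pm1$. Thus every summand is the closure of a positive or negative $2$-braid, and they are all positive because $\sigma(L)=\deg\nabla_L$.
\end{proof}

\section{Negative crossings}\label{sec:negative}

In this section we prove the following, which completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:negative}
Let $F$ be the fiber of a torus sum, and let $\alpha\subset F$ be a properly embedded arc such that cutting $F$ along $\alpha$ produces a fiber surface $F_\alpha$. Then $\partial F_\alpha$ is a torus sum.
\end{proposition}

Let $\phi$ be the monodromy of $F$. Buck, Ishihara, Rathbun, and Shimokawa \cite[Theorem~1]{birs} proved that if $F_\alpha$ is a fiber surface, then after an isotopy rel endpoints either $\alpha$ and $\phi(\alpha)$ have disjoint interiors, or they cross once and $\phi$ sends $\alpha$ to the right at one endpoint and to the left at the other. Our $\phi$ is a product of positive Dehn twists, so it is right-veering \cite{hkm} and the second case does not occur. Thus $\alpha$ is a non-separating arc with the following property:
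\begin{equation}\label{eq:clean}
\text{no lift of $\phi(\alpha)$ has endpoints which link those of a lift of $\alpha$.}
\end{equation}
Here the lifts are taken in the universal cover of $F$, compactified to a disk.

We start with the case of one summand. This is contained in \cite{birs} and in work of Misev \cite{misev-arcs}, but we include a short proof.

\begin{lemma}\label{lem:one-summand}
Proposition~\ref{prop:negative} holds when $\partial F=T(2,n)$.
\end{lemma}

\begin{proof}
If $n=2$ then $F_\alpha$ is a disk, so we assume that $n\geq3$. The surface $F$ consists of two disks joined by $n$ twisted bands. Cutting along the cocores of the bands, we identify its interior with two regular Euclidean $n$-gons $R$ and $-R$, with their vertices removed, where each side $a$ of $R$ is glued to $-a$ by a translation. The monodromy is freely isotopic to the periodic map $\rho$ which exchanges the polygons and advances the bands by one step. This is an isometry. It fixes each puncture and sends each corner there to the next one, so it rotates all directions by $\theta=\pi-\frac{2\pi}n$.

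We call the sides and diagonals of the polygons \emph{chords}. Cutting $F$ along a side removes a band, and gives the fiber of $T(2,n-1)$. Cutting along a diagonal splits one of the two disks, and gives the fiber of $T(2,k)\#T(2,n-k)$ for some $k$. So it suffices to show that $\alpha$ is freely isotopic to a chord.

The metric completion of the universal cover of this flat surface is $\mathrm{CAT}(0)$, and a lift of $\alpha$ determines a geodesic $\tilde\alpha$ between two of its cone points. Suppose that $\tilde\alpha$ passes through another cone point $p$. The directions at $p$ form a line, and those of the two halves of $\tilde\alpha$ are at distance at least $\pi$ in this line. Some lift $\tilde\rho$ of $\rho$ fixes $p$ and translates the line by $\theta\in(0,\pi)$, so the directions of $\tilde\alpha$ and $\tilde\rho(\tilde\alpha)$ at $p$ alternate. Geodesics which leave $p$ in different directions do not meet again. Hence the endpoints of $\tilde\alpha$ and $\tilde\rho(\tilde\alpha)$ are distinct and linked, contradicting \eqref{eq:clean}. We may therefore take $\alpha$ to be a single straight segment between punctures.

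Let $V$ be a Seifert matrix for $F$, and let $w\in H^1(F)$ be the primitive class dual to $\alpha$. In a basis for which $w$ is the last coordinate, Cramer's rule shows that $w^TV^{-1}w$ is, up to sign, the determinant of a Seifert matrix for $F_\alpha$. It is thus $\pm1$, and so $V^{-1}w$ is one of the $n(n-1)$ roots of $A_{n-1}$. The same argument applies to each of the $n(n-1)$ oriented chords of $R$. These have distinct classes in $H_1(F,\partial F)$, which is generated by the sides of $R$ subject only to their sum being zero, so they account for all of the roots. It follows that $\alpha$ is homologous to a chord.

Homologous segments have the same translation vector, so $\alpha$ is parallel to a chord. The perpendicular bisector of a chord of a regular polygon is a line of symmetry, and so any segment which starts at a vertex and runs through the polygon parallel to that chord ends at another vertex. Thus $\alpha$ is itself a chord.
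\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:negative}]
We induct on the number $s$ of summands. A disk has no non-separating arcs, so by Lemma~\ref{lem:one-summand} we may assume that $s\geq2$. The surface $F$ is a boundary connected sum of the fibers $F_1,\dots,F_s$ of the summands, which we shrink so that they are disjoint and lie in the interior of $F$. Let $Q$ be the closure of their complement. Each component of $Q$ is planar and contains exactly one component of $\partial F$, and these components and the $F_j$ are glued together in the pattern of a tree. The monodromy $\phi$ is a product of positive Dehn twists about curves in the $F_j$, and these curves fill each $F_j$.

We isotope $\alpha$ so that it forms no bigons with $\Gamma=\bigcup_j\partial F_j$, and claim that no component of $\alpha\cap Q$ has both ends on $\Gamma$. Suppose otherwise. Then a lift $\tilde\alpha$ crosses a component $\tilde Q$ of the preimage of $Q$, entering and leaving through two different lifts of curves of $\Gamma$. These two lines cut off disjoint open intervals $I,I'$ of the boundary circle of the universal cover, which contain the endpoints $\xi,\xi'$ of $\tilde\alpha$ respectively.

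Consider one of the Dehn twists in $\phi$, and its lift fixing $\tilde Q$ pointwise. This lift preserves $I$ and $I'$. It moves a point of either interval strictly to the right, as seen from $\tilde Q$, if some lift of the twisting curve separates that point from $\tilde Q$, and it fixes the point otherwise. On each side of $\tilde Q$, the arc $\tilde\alpha$ continues along a lift of an essential arc in some $F_j$. Since the twisting curves fill $F_j$, each of $\xi$ and $\xi'$ is moved by at least one of the twists. The lift $\tilde\phi$ fixing $\tilde Q$ therefore moves both points strictly, within $I$ and $I'$, and in the same direction around the circle. So the points
\[ \xi,\quad\tilde\phi(\xi),\quad\xi',\quad\tilde\phi(\xi') \]
occur in this cyclic order. This contradicts \eqref{eq:clean} and proves the claim.

Any arc in $Q$ with both ends on $\partial F$ separates $F$, so $\alpha$ is not contained in $Q$. By the claim, it consists of one arc in some $F_j$, say $F_1$, together with two arcs in $Q$ from $\partial F$ to $\partial F_1$. Since $s\geq2$, some component $Q'$ of $Q$ is adjacent both to $F_1$ and, along a curve $\gamma$, to another $F_j$. The intersection $\alpha\cap Q'$ consists of at most two arcs, each with an end on $\partial F$, so every component of $Q'\setminus\alpha$ meets $\partial F$. We can thus join $\gamma$ to $\partial F$ by an arc in $Q'\setminus\alpha$.

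The frontier in $Q'$ of a neighborhood of $\gamma$ and this arc is a separating arc, which is fixed by $\phi$ and disjoint from $\alpha$. It expresses $F$ as a boundary connected sum $F'\mathbin{\natural}F''$ of fiber surfaces, neither of which is a disk, with $\alpha\subset F'$. By unique factorization of links \cite{hashizume}, both $\partial F'$ and $\partial F''$ are torus sums with fewer than $s$ summands. Now $F_\alpha=F'_\alpha\mathbin{\natural}F''$, and a summand of a fiber surface is a fiber surface, so $\partial F'_\alpha$ is a torus sum by induction. Hence so is $\partial F_\alpha=\partial F'_\alpha\#\partial F''$.
\end{proof}

\section{Surgeries, foliations, and detection}\label{sec:applications}

We now prove the remaining results from the introduction. We will use the fact that a quasi-alternating knot $K$ has thin knot Floer homology, of dimension $\det(K)$, and satisfies $2\tau(K)=\sigma(K)$ with our sign convention \cite{mo}. We also note that if a genus-$g$ knot is a torus sum with $s\geq1$ summands, then its Alexander polynomial has the form
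\begin{equation}\label{eq:second}
\Delta_K(t)=t^g-st^{g-1}+\cdots.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lspace}]
Up to mirroring, $K$ is fibered \cite{ni-fibered} and strongly quasipositive \cite{hedden}, so it is a torus sum by Theorem~\ref{thm:main}. The nonzero coefficients of $\Delta_K(t)$ are all $\pm1$ \cite{os-lens}, so by \eqref{eq:second} there is at most one summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:foliar}]
Baldwin, Ni, and Sivek \cite{bns} proved that if a fibered knot has thin knot Floer homology and $|\tau(K)|<g(K)$, then its monodromy is neither right-veering nor left-veering, and the knot is persistently foliar. For a hyperbolic knot the first conclusion means that the fractional Dehn twist coefficient is zero \cite{hkm}.

If instead $|\tau(K)|=g(K)$, then $K$ or its mirror is definite fibered, hence a torus sum by Theorem~\ref{thm:definite}. By assumption it has at least two summands. Then $K$ is not hyperbolic, and Delman and Roberts \cite{dr} proved that every nontrivial connected sum of fibered knots is persistently foliar.
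\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detect}]
After mirroring we may assume that $k=\tau(K)\geq0$. Petkova \cite{petkova} showed that the knot Floer complex of a thin knot with this value of $\tau$ is the direct sum of the complex of $T(2,2k+1)$ and some number $r$ of unit squares. Each square has four generators, so
\[ 2n+1=\det(K)=2k+1+4r. \]
Each square also contributes a term $\pm t^a(t-2+t^{-1})$ to $\Delta_K(t)$, whose second derivative at $t=1$ is $\pm2$. Since $\Delta''_{T(2,2k+1)}(1)=k(k+1)$, we have
\[ n(n+1)=\Delta_K''(1)\leq k(k+1)+2r=k^2+n. \]
Thus $k=n$ and $r=0$. This means that $K$ is fibered of genus $n$, with $\sigma(K)=2n$, so it is a torus sum by Theorem~\ref{thm:definite}. Now \eqref{eq:second} tells us that $K=T(2,2n+1)$.
\end{proof}

\end{document}
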